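\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[centering,heightrounded]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\txi}{\tilde\xi}

\title[Instability of algebraic solitons]{Instability of algebraic solitons for generalized Korteweg--de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
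A family of solitary waves $\phi_c(x-ct)$ of a generalized KdV equation may end, at $c=0$, in an algebraically decaying soliton $\phi_0$. For $c>0$ stability is decided by the slope of $M(c)=\frac12\|\phi_c\|_{L^2}^2$, but this theory does not reach the endpoint. For every smooth nonlinearity, we prove that $\phi_0$ is orbitally unstable in $H^1$ whenever $M'(0)\ne0$, whatever its sign. If $M'(0)<0$, the instability is exponential. If $M'(0)>0$, then $\phi_0$ is a limit of stable waves and has no unstable direction, yet perturbations that lower the mass escape in polynomial time. It follows that all algebraic solitons are unstable for double power nonlinearities with integer exponents and for polynomial nonlinearities of degree at most four. Both proofs use truncations of the one-sided derivative of $c\mapsto\phi_c$ at $c=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

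\section{Introduction}

This paper concerns the generalized Korteweg--de Vries equation
\begin{equation}\label{eq:gkdv}
\pt_tu+\pt_x\bigl(\pt_x^2u+f(u)\bigr)=0,\qquad(t,x)\in\R\times\R,
\end{equation}
where $u$ is real-valued, $f\in C^\infty(\R)$, and $f(0)=f'(0)=0$. The main examples are the double power nonlinearities $f(u)=-u^p+u^q$. The case $(p,q)=(2,3)$ is the Gardner equation of internal wave theory. The flow conserves the mass $\|u\|_{L^2}^2$ and the energy
\[
E(u)=\int\Bigl(\frac12u_x^2-F(u)\Bigr)dx,\qquad F(s)=\int_0^sf.
\]
If $f$ has compact support, every initial datum in $H^\infty(\R)$ generates a unique global solution in $C^1(\R;H^\infty)$ (see \cite{K83}). We follow solutions only while they are close to a fixed bounded function, so we may truncate $f$ and work with these solutions.

The profile of a solitary wave $\phi(x-ct)$ solves
\begin{equation}\label{eq:ode}
-\phi''+c\phi-f(\phi)=0.
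\end{equation}
A nonzero solution $\phi_0\in H^1(\R)$ with $c=0$ is called an \emph{algebraic soliton}. After a translation and possibly the change $u\to-u$, it is even, positive, and decreasing on $(0,\infty)$, and $a=\phi_0(0)$ satisfies
\begin{equation}\label{eq:a}
F<0\ \text{ on }(0,a),\qquad F(a)=0,\qquad f(a)>0
\end{equation}
(see \cite{BL83}). Since $\|\phi_0\|_{L^2}^2=2\int_0^as^2(-2F)^{-1/2}ds$ is finite, $F(s)$ is not $O(s^6)$. After multiplying $u$ by a constant, we may therefore assume
\begin{equation}\label{eq:p}
f(s)=-s^p+O(s^{p+1})\quad(s\to0),\qquad p\in\{2,3,4\}.
\end{equation}
Then $\phi_0$ decays like $|x|^{-2/(p-1)}$. It is the endpoint of a family of exponentially decaying solutions $\phi_c$ of \eqref{eq:ode}, defined for small $c>0$. We set
\[
M(c)=\frac12\|\phi_c\|_{L^2}^2,\qquad M'(0)=\lim_{c\downarrow0}M'(c)\in[-\infty,\infty).
\]
The limit exists by Proposition~\ref{prop:link} below.

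\begin{definition}
Let $\cU_\ve=\{v\in H^1(\R):\inf_{y\in\R}\|v-\phi_0(\cdot-y)\|_{H^1}<\ve\}$. We call $\phi_0$ \emph{stable} if for each $\ve>0$ there is $\ve'>0$ such that all solutions starting in $H^\infty\cap\cU_{\ve'}$ stay in $\cU_\ve$ for $t\ge0$. We call it \emph{unstable} if this fails.
\end{definition}

For $c>0$, Bona, Souganidis, and Strauss \cite{BSS87} proved that $\phi_c$ is stable if $M'(c)>0$ and unstable if $M'(c)<0$. See \cite{PW92} for the linearized problem and \cite{MM01,CCP07} for the case $M'(c)=0$. These results use the spectral gap of the second variation of the action, which closes at $c=0$. For the integrable Gardner equation, the algebraic soliton has been studied through the Lax operator. Pelinovsky and Grimshaw \cite{PG97} showed that the associated embedded eigenvalue is structurally unstable; see also \cite{KPR06}. For non-integrable $f$, we know of no earlier result on its nonlinear stability or instability.

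More is known for Schr\"odinger equations. Fukaya and Hayashi \cite{FH21,FH23} proved instability of algebraic standing waves for double power nonlinearities, in one dimension under the condition $M'(0)\in[-\infty,0)$, and they continue this study in \cite{FH26}. For Schr\"odinger equations of derivative type, on the other hand, algebraic solitons can be stable \cite{H20,SWY26}.

Our results show that, for \eqref{eq:gkdv}, instability occurs for both signs of the slope.

\begin{theorem}\label{thm:neg}
Assume $M'(0)\in[-\infty,0)$. There exist $\psi\in C_c^\infty(\R)$ and $\ve_0,C>0$ such that, for all small $\lambda>0$, the solution with $u(0)=\phi_0+\lambda\psi$ leaves $\cU_{\ve_0}$ before the time $C|\log\lambda|$.
\end{theorem}

\begin{theorem}\label{thm:pos}
Assume $M'(0)>0$. There exist $\ve_0,C>0$ with the following property. If $u_0\in H^\infty\cap\cU_{\ve_0}$ satisfies
\begin{equation}\label{eq:data}
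\delta:=\|\phi_0\|_{L^2}^2-\|u_0\|_{L^2}^2>0,\qquad E(u_0)\le E(\phi_0)+\delta^{5/3},
\end{equation}
then the solution with $u(0)=u_0$ leaves $\cU_{\ve_0}$ before the time $C\delta^{-5}$.
\end{theorem}

Since $E'(\phi_0)=0$, condition \eqref{eq:data} holds for $u_0=\phi_0+\lambda\varphi$ whenever $\varphi\in H^\infty$, $\int\varphi\phi_0<0$, and $\lambda>0$ is small. An example is $u_0=(1-\lambda)\phi_0$. Theorem~\ref{thm:pos} applies, for instance, to $f(u)=-u^2+u^3-\nu u^4$ with small $\nu>0$. Combining the two theorems with a formula for $M'(0)$ and with an explicit solution of the Gardner equation, we obtain the following.

\begin{theorem}\label{thm:all}
Every algebraic soliton of \eqref{eq:gkdv} is unstable in each of the following cases:
\begin{enumerate}
\item $f''(0)=0$;
\item $f$ is a linear combination of two integer powers;
\item $f$ is a polynomial of degree at most four.
\end{enumerate}
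\end{theorem}

One case is not decided here, namely $M'(0)=0$ with $f$ not of Gardner type. It can occur only when $f''(0)\ne0$, and it is then a condition of codimension one on $f$.

The starting point of both proofs is an idea of \cite{FH23}. The one-sided derivative $\eta_0=\pt_c\phi_c|_{c=0}$ solves
\[
L\eta_0=-\phi_0,\qquad L=-\pt_x^2-f'(\phi_0).
\]
It is not in $L^2$, but its truncations still detect the slope $M'(0)$. When $M'(0)<0$, they yield an unstable direction, as in \cite{FH23}. That paper then uses a variational characterization of $\phi_0$, following \cite{SS85}. Such a characterization fails here for even $p$, because there are arbitrarily small solitons of negative energy. We replace it by a bootstrap argument for the functional of \cite{BSS87}.

When $M'(0)>0$, the form of $L$ is nonnegative on $\{\phi_0\}^\perp$, so no unstable direction exists. We use the truncated primitive of $\eta_0$ to define the position of the soliton instead. This shows that the soliton moves to the left, with a speed $2\beta$ proportional to the mass missing from its core. In the tails the equation is close to KdV, and $\phi_0+\beta$ is an approximate traveling wave with this speed. Comparing the solution with $\phi_0+\beta$ gives one flux identity on each side of the core. From the two identities we build an increasing functional, whose growth is incompatible with staying in $\cU_{\ve_0}$.

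Several ingredients of this argument have precedents. Weighted $L^2$ identities go back to Kato \cite{K83}, and the primitive of $\pt_c\phi_c$ appears in \cite{PW92,MM01}. Convexity of the KdV flux is exploited in \cite{MP19}, and the comparison with a constant state is a relative entropy argument \cite{D79}. Slow radiative decay of solitons was predicted by formal asymptotics for Schr\"odinger equations in \cite{PAK96}.

In Section~\ref{sec:eta} we study $\eta_0$ and relate it to $M'(0)$. Section~\ref{sec:dir} contains the analysis of $L$. Theorems~\ref{thm:neg} and~\ref{thm:pos} are proved in Sections~\ref{sec:neg} and~\ref{sec:pos}. Appendix~\ref{sec:gardner} treats the Gardner equation and completes the proof of Theorem~\ref{thm:all}.

From now on we write $\phi=\phi_0$ and $\eta=\eta_0$. Implicit constants and the constants $C,\kappa>0$ depend only on $f$ and on fixed auxiliary functions. We fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and we put $\chi_r=\chi(\cdot/r)$.

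\section{The key function $\eta_0$ and its link with $M'(0)$}\label{sec:eta}

Let $\alpha=2/(p-1)$. For $x>0$ we have $\phi'=-\sqrt{-2F(\phi)}$. By \eqref{eq:p}, $(\phi^{-1/\alpha})'$ equals a positive constant times $1+O(\phi)$. Hence, as $x\to\infty$,
\begin{equation}\label{eq:decay}
\phi\asymp x^{-\alpha},\qquad\frac{x\phi'}{\phi}\to-\alpha,\qquad\phi''\asymp x^{-\alpha-2},\qquad-f'(\phi)\asymp x^{-2}.
\end{equation}
If $p=2$, the constant is $6^{-1/2}$ and the error $O(\phi)$ is integrable, so that
\begin{equation}\label{eq:decay2}
\phi=\frac6{x^2}+O(x^{-3}),\quad\phi'=-\frac{12}{x^3}+O(x^{-4}),\quad f'(\phi)=-\frac{12}{x^2}+O(x^{-3}).
\end{equation}

By \eqref{eq:a}, the equation $cs^2=2F(s)$ has a simple root $a(c)$ near $a$, which is smooth in $c$. For small $c\ge0$, $\phi_c$ is the solution of \eqref{eq:ode} with $\phi_c(0)=a(c)$ and $\phi_c'(0)=0$. It is therefore smooth in $(c,x)$ up to $c=0$, and $\eta$ is a well-defined smooth even function.

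\begin{lemma}\label{lem:eta}
We have $L\eta=-\phi$ and $\eta(0)=a^2/(2f(a))$. As $x\to\infty$,
\[
\eta=-\frac{x^2\phi}{6\alpha}\,(1+o(1)),\qquad\eta'=O(x^{1-\alpha}),\qquad\eta''=O(x^{-\alpha}).
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:ode} and its first integral $\phi_c'^2=c\phi_c^2-2F(\phi_c)$ at $c=0$ gives $L\eta=-\phi$ and
\[
\phi'\eta'-\phi''\eta=\tfrac12\phi^2.
\]
At $x=0$ this determines $\eta(0)$. For large $x$ it reads $(\eta/\phi')'=\phi^2/(2\phi'^2)=(1+o(1))x^2/(2\alpha^2)$, which gives the asymptotics of $\eta$. The bounds on $\eta'$ and $\eta''$ follow from the two equations.
\end{proof}

The first assertion below corresponds to \cite[Theorem 3.1]{FH23}, which concerns double power nonlinearities.

\begin{proposition}\label{prop:link}
We have $M'(0)=\int_\R\phi\eta\,dx$, and both sides equal $-\infty$ if $p\ge3$. If $p=2$, they are finite and
\begin{equation}\label{eq:slope}
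M'(0)=\frac12\int_0^a\bigl(G_a(s)^{-3/2}-G(s)^{-3/2}\bigr)\frac{ds}{\sqrt s},
\end{equation}
where $G(s)=-2F(s)/s^3$ and $G_a(s)=2f(a)a^{-3}(a-s)$ is the tangent line of $G$ at $a$.
\end{proposition}

\begin{proof}
For $x_0>0$ we have
\[
M(c)=\int_0^{x_0}\phi_c^2\,dx+\int_0^{\phi_c(x_0)}\frac{s^2\,ds}{(cs^2-2F(s))^{1/2}}.
\]
We differentiate at $c>0$ and let $c\downarrow0$. Monotone convergence near $s=0$ gives
\begin{equation}\label{eq:split}
M'(0)=2\int_0^{x_0}\phi\eta\,dx+\frac{\phi^2\eta}{|\phi'|}(x_0)-\frac12\int_0^{\phi(x_0)}\frac{s^4\,ds}{(-2F(s))^{3/2}}.
\end{equation}
If $p\ge3$, the last integral diverges, and $\int\phi\eta=-\infty$ by Lemma~\ref{lem:eta}. If $p=2$, the last two terms are $O(1/x_0)$ as $x_0\to\infty$, so $M'(0)=\int\phi\eta$.

Now let $p=2$ and $x_0\downarrow0$, and put $s_0=\phi(x_0)$. The middle term of \eqref{eq:split} and the integral $\frac12\int_0^{s_0}s^{-1/2}G_a^{-3/2}ds$ are both equal to $a^4(2f(a))^{-3/2}(a-s_0)^{-1/2}+o(1)$. This proves \eqref{eq:slope}.
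\end{proof}

In particular, $M'(0)>0$ if $G$ is strictly convex on $[0,a]$, and $M'(0)<0$ if $G$ is strictly concave.

\section{Construction of unstable directions}\label{sec:dir}

Let $\cH$ be the Hilbert space with norm $\|v\|_\cH^2=\int(v_x^2+\la x\ra^{-2}v^2)$, where $\la x\ra=(1+x^2)^{1/2}$. The space $C_c^\infty$ is dense in $\cH$, and the form $\la Lv,v\ra=\int(v_x^2-f'(\phi)v^2)$ is bounded on it. We fix an odd function $\zeta\in C_c^\infty$ with $\int\zeta\phi'=1$.

\begin{lemma}\label{lem:coer}
There is an even $\psi_0\in C_c^\infty$ with $\la L\psi_0,\psi_0\ra<0$. Moreover, if $\psi\in\cH$ and $\la L\psi,\psi\ra<0$, then
\begin{equation}\label{eq:coer}
\|v\|_\cH^2\ls\la Lv,v\ra+C\la L\psi,v\ra^2\qquad\text{for all }v\in\cH\text{ with }\int\zeta v=0.
\end{equation}
\end{lemma}

\begin{proof}
The form vanishes at the even function $|\phi'|\in\cH$, while $L|\phi'|$ is a nonzero multiple of the Dirac mass. Hence the form is negative at some even function, and density gives $\psi_0$.

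For $v\in C_c^\infty(\R\setminus\{0\})$ we have $\la Lv,v\ra=\int\phi'^2((v/\phi')')^2\ge0$. So the form is nonnegative on the hyperplane $\{v(0)=0\}$, and it cannot be negative definite on a plane. It is therefore nonnegative on $\{v:\la L\psi,v\ra=0\}$. If it vanishes at an element $v$ of this space, then $Lv=0$ by the Cauchy--Schwarz inequality. The Wronskian $\phi'v'-\phi''v$ is then a constant in $L^2$, so $v\in\R\phi'$.

By \eqref{eq:decay}, the form is the square of an equivalent norm minus $C\int_{|x|\le C}v^2$. Suppose that \eqref{eq:coer} fails. Then there are $v_n$ with $\|v_n\|_\cH=1$, $\int\zeta v_n=0$, $\la L\psi,v_n\ra\to0$, and $\limsup\la Lv_n,v_n\ra\le0$. By the preceding paragraph, every weak limit of $v_n$ is zero. Hence $\liminf\la Lv_n,v_n\ra>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dir}
If $M'(0)\in[-\infty,0)$, there is an even $\psi\in C_c^\infty$ such that
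\[
\int\psi\phi=0,\qquad\int\psi=0,\qquad\la L\psi,\psi\ra<0.
\]
\end{proposition}

\begin{proof}
As in \cite{FH23}, we put $\psi_r=\psi_0+b_r\chi_r\eta$, where $b_r=-\int\phi\psi_0\big/\int\chi_r\phi\eta$. Then $\int\psi_r\phi=0$, and for large $r$
\[
\la L\psi_r,\psi_r\ra=\la L\psi_0,\psi_0\ra-2b_r\int\phi\psi_0+b_r^2\int\bigl(\chi_r'^2\eta^2-\chi_r^2\phi\eta\bigr).
\]
By Lemma~\ref{lem:eta}, $\int\chi_r'^2\eta^2=O(r^{3-2\alpha})$. If $p=2$, the right-hand side tends to $\la L\psi_0,\psi_0\ra+(\int\phi\psi_0)^2/M'(0)<0$. If $p\ge3$, then $b_r=O(r^{2\alpha-3})$ and the last integral is $O(r^{3-2\alpha})$, so the limit is $\la L\psi_0,\psi_0\ra<0$. We fix $r$ such that $\la L\psi_r,\psi_r\ra<0$.

It remains to remove the mean. Take even functions $\varphi_1,\varphi_2\in C_c^\infty(\R\setminus\{0\})$ with $\int\varphi_1=1$, $\int\varphi_2=0$, and $\int\varphi_2\phi=1$. The function
\[
\varphi^\ell=\ell^{-1}\varphi_1(\cdot/\ell)-\varphi_2\int\ell^{-1}\varphi_1(x/\ell)\phi(x)\,dx
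\]
has integral $1$, is orthogonal to $\phi$, and tends to $0$ in $\cH$ as $\ell\to\infty$. So $\psi=\psi_r-\varphi^\ell\int\psi_r$ has the required properties for large $\ell$.
\end{proof}

\section{Proof of instability when $M'(0)<0$}\label{sec:neg}

We first record some facts that do not depend on the sign of $M'(0)$. Let $\ve_0$ be small, and let $u$ be a solution that stays in $\cU_{\ve_0}$ on $[0,T]$. The implicit function theorem gives a $C^1$ function $z(t)$ such that
\begin{equation}\label{eq:xi}
\xi(t)=u(t,\cdot+z(t))-\phi,\qquad\int\zeta\xi=0,\qquad\|\xi\|_{H^1}\ls\ve_0.
\end{equation}
With $N=f(\phi+\xi)-f(\phi)-f'(\phi)\xi=O(\xi^2)$, we have
\[
\xi_t=(L\xi-N)_x+\dot z(\phi'+\xi_x).
\]
Testing with $\zeta$ gives $|\dot z|\ls\|\xi\|_\cH$. Conservation of mass and the identity $L\phi'=0$ give
\begin{equation}\label{eq:massxi}
\frac12\frac d{dt}\|\xi\|_{L^2}^2=-\frac d{dt}\int\phi\xi=-\int\phi'N+\dot z\int\phi'\xi.
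\end{equation}
Conservation of energy gives
\begin{equation}\label{eq:energy}
\la L\xi,\xi\ra=2\bigl(E(u(0))-E(\phi)\bigr)+O(\|\xi\|_{L^3}^3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $\psi$ be given by Proposition~\ref{prop:dir}, and suppose that the solution with $u(0)=\phi+\lambda\psi$ stays in $\cU_{\ve_0}$ on $[0,T]$. Then $\xi(0)=\lambda\psi$ and $E(u(0))\le E(\phi)-\kappa\lambda^2$. The function $\Psi(x)=\int_{-\infty}^x\psi$ belongs to $C_c^\infty$, and $\int\Psi\phi'=0$. Put
\[
A=\int\Psi\xi,\qquad b=-\la L\psi,\xi\ra,\qquad n(t)=\lambda+\int_0^t\|\xi\|_\cH\,dt'.
\]
Then $A(0)=0$, $|A|+|b|\ls\|\xi\|_\cH$, and
\begin{equation}\label{eq:Adot}
\dot A=b+O(\|\xi\|_\cH^2).
\end{equation}
The right-hand side of \eqref{eq:massxi} is $O(\|\xi\|_\cH\|\xi\|_{L^2})$, so $\|\xi\|_{L^2}\ls n$. Now \eqref{eq:coer} and \eqref{eq:energy} yield
\begin{equation}\label{eq:cone}
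\|\xi\|_\cH^2+\lambda^2\ls b^2+n^3.
\end{equation}

Since $b(0)\asymp\lambda$, we have $b>n^{5/4}$ at $t=0$. Consider an interval $[0,T']$ on which $b\ge n^{5/4}$. There $n\le1$, so \eqref{eq:cone} gives $\|\xi\|_\cH+\lambda\ls b$. Then \eqref{eq:Adot} gives $\dot A\gtrsim\|\xi\|_\cH$, and consequently
\[
n\ls\lambda+A\ls b\ls\ve_0.
\]
For small $\ve_0$ this implies $b\ge2n^{5/4}$. By continuity we may take $T'=T$. Finally, $\dot n=\|\xi\|_\cH\gtrsim b\gtrsim n$, so $\lambda\exp(\kappa T)\le n(T)\ls\ve_0$.
\end{proof}

\section{Proof of instability when $M'(0)>0$}\label{sec:pos}

In this section $\mu:=M'(0)>0$. Then $p=2$ by Proposition~\ref{prop:link}, and $\eta$ is bounded. We consider a solution that satisfies \eqref{eq:data} and stays in $\cU_{\ve_0}$ on $[0,T]$, and we prove that $T\ls\delta^{-5}$.

\subsection{A variational lemma}

With $\xi$ as in \eqref{eq:xi}, conservation of mass gives
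\[
m_*(t):=\|\xi\|_{L^2}^2+\delta=-2\int\phi\xi,\qquad\delta\le m_*\ls\ve_0.
\]

\begin{lemma}\label{lem:var}
We have $\|\xi\|_\cH\ls m_*^{5/6}$ and $\|\xi\|_{L^\infty}\ls m_*^{2/3}$.
\end{lemma}

\begin{proof}
We have $\eta\in\cH$, $\la L\eta,\eta\ra=-\mu<0$, and $\la L\eta,\xi\ra=m_*/2$. By \eqref{eq:coer} with $\psi=\eta$, \eqref{eq:energy}, and the Gagliardo--Nirenberg inequality,
\[
\|\xi\|_\cH^2\ls m_*^2+\delta^{5/3}+m_*^{5/4}\|\xi\|_\cH^{1/2}.
\]
This gives the first bound. The second follows from $\|\xi\|_{L^\infty}^2\le\|\xi\|_{L^2}\|\xi_x\|_{L^2}$.
\end{proof}

We divide $[0,T]$ into \emph{stages} $[t_j,t_{j+1}]$. Here $t_0=0$, and $t_{j+1}$ is the first time after $t_j$ at which $m_*$ equals $2m_*(t_j)$ or $m_*(t_j)/2$. In that case we call the stage \emph{complete}. If there is no such time, we set $t_{j+1}=T$. There are finitely many stages, because $m_*$ is continuous and positive.

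We now fix one stage $J=[t_j,t_{j+1}]$ and define $\sigma$ and $R$ by
\[
\sigma=m_*(t_j)=R^{-3.6}.
\]
The number $R$ is as large as we wish if $\ve_0$ is small. No constant below depends on $J$, $\sigma$, or $\delta$. On $J$ we have
\begin{equation}\label{eq:sizes}
\|\xi\|_{L^2}\ls R^{-1.8},\qquad\|\xi\|_{L^\infty}\ls R^{-2.4},\qquad\|\xi\|_\cH\ls R^{-3}.
\end{equation}

\subsection{Modulation lemmas}

For $r\ge1$ put $\rho_r(x)=\chi_r(x)\int_0^x\eta$. This function is odd, and Lemma~\ref{lem:eta} and Proposition~\ref{prop:link} give
\begin{equation}\label{eq:rho}
|\rho_r'|\ls1,\qquad\int\rho_r'\phi=\mu+O(r^{-1}),\qquad|L\rho_r'+\phi|\ls\phi\,\mathbf 1_{|x|\ge r}.
\end{equation}
We recenter the solution by means of $\rho_R$. For $|d|\le1$, write $\phi^d=\phi(\cdot+d)$ and $\txi=\xi(\cdot+d)$. The function $d\mapsto\int\rho_R(\phi^d+\txi-\phi)$ is $O(R^{-0.4})$ at $d=0$, and its derivative is
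\begin{equation}\label{eq:nondeg}
-\int\rho_R'(\phi^d+\txi)=-\mu+O(R^{-1}+|d|).
\end{equation}
It therefore has a unique small zero $d=d(t)$, which is $C^1$ on $J$. With $y=z+d$, $\tilde u=u(t,\cdot+y)=\phi^d+\txi$, and $g=\tilde u-\phi$, we obtain
\begin{equation}\label{eq:g}
\int\rho_Rg=0,\qquad|d|\ls R^{-0.4},\qquad|g-\txi|\ls|d|\la x\ra^{-3}.
\end{equation}
The bounds \eqref{eq:sizes} also hold for $\txi$. The equation becomes
\begin{equation}\label{eq:h}
g_t=-h_x,\qquad h=\tilde u_{xx}+f(\tilde u)-\dot y\tilde u.
\end{equation}

We use the weights $w_r=|x|^7/(r^7+|x|^7)$ and $w=w_R$. For $x>0$ and $2\le l\le7$,
\begin{equation}\label{eq:w}
0<w_r'\ls w_r\min(x^{-1},r^2x^{-3}),\qquad|w_r'''|\ls w_rx^{-3},\qquad\int_0^\infty w_rx^{-l}\ls r^{1-l}.
\end{equation}
Define
\begin{gather*}
m_\pm=\int_{\pm x>0}wg^2,\qquad m=m_++m_-+\delta,\qquad\beta=\frac m{4\mu},\\
v=g-\beta,\qquad e=\dot y+2\beta,\\
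Q_\pm=\int_{\pm x>0}\Bigl\{\frac32\bigl|(|w'|^{1/2}v)_x\bigr|^2+\frac{12w}{|x|^3}v^2\Bigr\},\\
D_\pm=Q_\pm+\frac23\beta^3,\qquad D=D_++D_-.
\end{gather*}
By \eqref{eq:g} and \eqref{eq:w}, $\int w|g^2-\txi^2|\ls|d|R^{-4.4}+d^2R^{-5}\ls R^{-4.8}$. Also, $T_1:=\int(1-w)\txi^2\ls R^{-3.8}$. Hence
\begin{equation}\label{eq:mm}
|m-m_*|\ls T_1+R^{-4.8},\qquad\Bigl|m_\pm-\int_{\pm x>0}\xi^2\Bigr|\ls R^{-3.8}=\sigma R^{-0.2}.
\end{equation}
In particular,
\begin{equation}\label{eq:Dlow}
m\asymp\beta\asymp\sigma,\qquad D_\pm\gtrsim\sigma^3=R^{-10.8},\qquad|v|\ls R^{-2.4}+\la x\ra^{-3}.
\end{equation}

\begin{lemma}\label{lem:d}
We have $d^2\ls R^{6.7}D$ and $\int w|x|^{-4}v^2\ls R^{-0.3}D$.
\end{lemma}

\begin{proof}
Let $r=R^{0.3}$. Since $\rho_R-\rho_r$ is odd, \eqref{eq:g} gives $\int\rho_rg=-\int(\rho_R-\rho_r)v$. By \eqref{eq:rho} and \eqref{eq:sizes}, the left-hand side equals
\[
-d\bigl(\mu+O(r^{-1}+|d|)\bigr)+O(r^{5/2}R^{-3}).
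\]
The square of the right-hand side is at most
\[
CD\int_{r<|x|<2R}\frac{|x|^5}{w}\ls R^7r^{-1}D.
\]
Since $r^5R^{-6}=R^{-4.5}\ls R^{6.3}D$, the first estimate follows.

In the second estimate, the region $|x|>r$ contributes at most $CD/r$. By \eqref{eq:g}, the region $|x|\le r$ contributes at most
\[
R^{-7}\int_{|x|\le r}|x|^3v^2\ls R^{-7}\bigl(r^5R^{-6}+r^4\sigma^2+d^2\bigr)\ls R^{-0.3}D.\qedhere
\]
\end{proof}

The next lemma ties the velocity to the mass. This is where the equation $L\eta=-\phi$ determines the dynamics.

\begin{lemma}\label{lem:e}
We have $|e|\ls R^{-3.4}$ and $|e|\ls R^{0.8}D^{1/2}$.
\end{lemma}

\begin{proof}
Differentiating $\int\rho_Rg=0$ gives $\dot y\int\rho_R'\tilde u=\int\rho_R'(\tilde u_{xx}+f(\tilde u))$. Since $\phi^d$ is a stationary solution,
\[
\tilde u_{xx}+f(\tilde u)=-L\txi+O\bigl(|d|\la x\ra^{-3}|\txi|+\txi^2\bigr).
\]
Moreover, $\int\phi\txi=-m_*/2+O(|d|R^{-3})$. Put $T_2=\int_{|x|>R}\phi|\txi|$. From \eqref{eq:rho}, \eqref{eq:nondeg}, and \eqref{eq:mm} we obtain
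\begin{equation}\label{eq:e}
|e|\ls R^{-4.6}+|d|R^{-3}+T_1+T_2.
\end{equation}
By \eqref{eq:sizes}, $T_2\ls R^{-3.4}$, and the first bound follows.

For the second bound, note that $R^{-4.6}+|d|R^{-3}\ls R^{0.8}D^{1/2}$ by \eqref{eq:Dlow} and Lemma~\ref{lem:d}. To estimate $T_1$ and $T_2$, we use $|\txi|\ls|v|+\sigma+|d|\la x\ra^{-3}$. We apply this in $T_2$ for $|x|<R^2$ and use the $L^2$ bound for $|x|>R^2$. This gives
\[
T_2\ls(\log R)^{1/2}D^{1/2}+\sigma R^{-1}+|d|R^{-4}+R^{-4.8}\ls R^{0.8}D^{1/2}.
\]
In $T_1$ we use the $\cH$ bound for $|x|\le R^{0.7}$, and get
\[
T_1\ls R^{-4.6}+R\sigma^2+d^2R^{-3.5}+T_3,\qquad T_3=\int_{|x|>R^{0.7}}(1-w)v^2.
\]
We have $T_3\ls T_1+R\sigma^2+d^2R^{-3.5}\ls\sigma$. Since $(1-w)/w=R^7|x|^{-7}$, we also have $T_3\ls R^{4.2}D$. Hence $T_3\ls R^{0.3}D^{1/2}$, and $T_1\ls R^{0.8}D^{1/2}$.
\end{proof}

\subsection{Flux identities}

Let $\Lambda=\delta^{-6}$. For $R\le r\le\sigma^{-1/2}$, put
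\[
I_\pm^r=\int_{\pm x>0}w_r\chi_\Lambda g,\qquad I_\pm=I_\pm^R.
\]
The first and third derivatives of $\chi_\Lambda$ and of $w_r(1-\chi_\Lambda)$ are supported in $|x|\ge\Lambda$ and are $O(\Lambda^7|x|^{-8})$. Since $\tilde u$ is bounded in $H^1$ and $|\dot y|\ls1$, integration by parts gives
\begin{equation}\label{eq:far}
\Bigl|\int\chi_\Lambda'h\Bigr|+\Bigl|\int_{\pm x>0}\bigl(w_r(1-\chi_\Lambda)\bigr)'h\Bigr|\ls\Lambda^{-1/2}\le\sigma^3.
\end{equation}

We expand $h$ around $\Phi=\phi+\beta$. Since $\tilde u=\Phi+v$,
\begin{equation}\label{eq:hexp}
h=v_{xx}+k-e\tilde u+Z,
\end{equation}
where
\[
k=f(\Phi+v)-f(\Phi)+2\beta v,\qquad Z=f(\Phi)-f(\phi)+2\beta\Phi.
\]
Because $f''(s)=-2+O(s)$, we have
\begin{equation}\label{eq:kZ}
\begin{gathered}
k=\bigl(f'(\phi)+O(\beta)\bigr)v+O(v^2),\\
|Z|\ls\beta^2+\beta\phi^2,\qquad|Z_x|\ls\beta(\phi+\beta)|\phi'|.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:flux}
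On $J$ we have
\begin{equation}\label{eq:flux}
\tfrac12\dot m_\pm-\beta\dot I_\pm=\mp D_\pm+O(R^{-0.2}D).
\end{equation}
\end{proposition}

\begin{proof}
The symmetry $(t,x)\mapsto(-t,-x)$ exchanges the two identities, so we consider the upper signs. All integrals are over $(0,\infty)$. They may be improper, because $v\to-\beta$ at infinity. There are no boundary terms at $0$, where $w$ vanishes to order $7$. By \eqref{eq:h} and \eqref{eq:far},
\[
\tfrac12\dot m_+-\beta\dot I_+=-\int wvh_x+O(\sigma^4).
\]
We insert the four terms of \eqref{eq:hexp}.

The first term gives
\[
-\int wvv_{xxx}=-\frac32\int w'v_x^2+\frac12\int w'''v^2.
\]
For the second, let $K=F(\Phi+v)-F(\Phi)-f(\Phi)v+\beta v^2$. Then
\[
vk_x=(vk-K)_x+\phi'\bigl(f(\Phi+v)-f(\Phi)-f'(\Phi)v\bigr).
\]
We have $vk-K=\frac12(f'(\phi)+O(\beta))v^2+O(|v|^3)$. At infinity, where $\Phi=\beta$ and $v=-\beta$, this quantity tends to $\frac23\beta^3+O(\beta^4)$. Using \eqref{eq:decay2}, \eqref{eq:w}, and the bound on $v$ in \eqref{eq:Dlow}, we obtain
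\[
-\int wvk_x=-6\int\frac{w'}{x^2}v^2-12\int\frac w{x^3}v^2-\frac23\beta^3+O\Bigl(\int\frac w{x^4}v^2+R^{-0.4}Q_++\sigma^4\Bigr).
\]
By Lemma~\ref{lem:d}, the error is $O(R^{-0.3}D)$.

The third term gives $e\int w\phi'v-\frac e2\int w'v^2+\frac e2\beta^2$. By \eqref{eq:w} and Lemma~\ref{lem:e}, this is bounded by
\[
C|e|\bigl(R^{-1}Q_+^{1/2}+R^2Q_++\sigma^2\bigr)\ls R^{-0.2}D.
\]
By \eqref{eq:kZ}, the fourth term satisfies $\int w|vZ_x|\ls\sigma R^{-3}Q_+^{1/2}\ls R^{-1.2}D$.

It remains to identify the quadratic form. Let $\omega=\sqrt{w'}$. Then $1/\omega$ is a linear combination of $x^4$ and $x^{-3}$, so $(1/\omega)''=12x^{-2}/\omega$. Equivalently, $2\omega'^2-\omega\omega''=12w'/x^2$. Since $w'''=2\omega'^2+2\omega\omega''$ and $\int w'v_x^2=\int\{((\omega v)_x)^2+\omega\omega''v^2\}$, we get
\[
\frac32\int w'v_x^2-\frac12\int w'''v^2+6\int\frac{w'}{x^2}v^2=\frac32\int\bigl((\omega v)_x\bigr)^2.
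\]
The main terms therefore add up to $-Q_+-\frac23\beta^3$.
\end{proof}

\begin{lemma}\label{lem:I}
Let $\hat I_\pm=I_\pm^r$ with $r=\sigma^{-1/2}$. Then
\begin{equation}\label{eq:I}
|\dot I_\pm|\ls R^{0.8}\frac D\sigma,\qquad\Bigl|\frac d{dt}\hat I_\pm\Bigr|\ls\frac{D_\pm+R^{-0.1}D}\sigma,\qquad|I_\pm-\hat I_\pm|\ls R^{-0.9}.
\end{equation}
Moreover, $I_0=\int(1-w)\chi_\Lambda g$ satisfies
\begin{equation}\label{eq:I0}
|I_0|\ls R^{-1.4},\qquad|\dot I_++\dot I_-+\dot I_0|\ls\sigma^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $R\le r\le\sigma^{-1/2}$. By \eqref{eq:far}, $\dot I_+^r=\int_0^\infty w_r'h+O(\sigma^3)$. By \eqref{eq:w},
\[
|w_r'''|+w_r'(\phi+\beta)\ls w_rx^{-3},\qquad w_r\le w.
\]
Hence \eqref{eq:hexp} and \eqref{eq:kZ} give
\[
|\dot I_+^r|\ls r^{-1}Q_+^{1/2}+r^2Q_++\sigma^2+|e|\bigl(r^{-2}+r^{-1/2}\sigma^{1/2}\bigr),
\]
and the same holds on the left half-line. We take $r=R$ and $r=\sigma^{-1/2}$, and we use Lemma~\ref{lem:e} together with $D_\pm^{1/2}\ls\sigma^{-3/2}D_\pm$. This proves the first two bounds in \eqref{eq:I}.

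For $r=\sigma^{-1/2}$ we have $0\le w-w_r\le\min(w,1-w_r)$. Thus
\[
|I_\pm-\hat I_\pm|\ls r^{1/2}\|\xi\|_{L^2}+|d|R^{-2}\ls R^{-0.9}.
\]
The weight $(1-w)\chi_\Lambda$ has integral $O(R)$ and derivative $O(1/R)$. Hence $|I_0|\ls R\|\xi\|_{L^\infty}+|d|/R\ls R^{-1.4}$. The last bound follows from $I_++I_-+I_0=\int\chi_\Lambda g$ and \eqref{eq:far}.
\end{proof}

\subsection{Proof of instability}

Put
\[
\theta=\frac{m_+-m_-}m\in[-1,1],\qquad\Gamma=(1-\theta)D_++(1+\theta)D_-\ge\frac43\beta^3.
\]
With $\gamma=1/40$, our Lyapunov functional is
\[
\cF=I_+-I_--2\mu\theta(1+m^\gamma).
\]
The term $m^\gamma$ is needed because $\Gamma$ loses control of $D_\pm$ when $\theta$ is close to $\pm1$.

\begin{lemma}\label{lem:lyap}
We have
\begin{equation}\label{eq:lyap}
\cF(t_{j+1})-\cF(t_j)\ge\kappa\sigma^2|J|+\kappa\sigma^\gamma\int_J\frac D\sigma\,dt-CR^{-0.9}.
\end{equation}
If $J$ is complete, then $\int_JD/\sigma\,dt\ge\kappa$.
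\end{lemma}

\begin{proof}
We divide \eqref{eq:flux} by $\beta=m/(4\mu)$. Up to errors $O(R^{-0.2}D/\sigma)$, this gives
\begin{align}
2\mu\frac{\dot m}m&=\dot I_++\dot I_--\frac{D_+-D_-}\beta,\label{eq:mdot}\\
2\mu\dot\theta&=(1-\theta)\dot I_+-(1+\theta)\dot I_--\frac\Gamma\beta.\label{eq:thetadot}
\end{align}
By \eqref{eq:I}, it follows that
\begin{equation}\label{eq:slow}
|\dot\theta|+|\dot m|/m\ls R^{0.8}D/\sigma.
\end{equation}

For functions on $J$, write $X_1\approx X_2$ if
\[
X_1-X_2=\dot Y+O(R^{-0.1}D/\sigma)\quad\text{for some }Y\in C^1(J)\text{ with }|Y|\ls R^{-0.9}.
\]
This relation is preserved under multiplication by $\theta$ and by $m^\gamma$. Indeed, $\theta\dot Y=\frac d{dt}(\theta Y)-\dot\theta Y$, and $\dot\theta Y=O(R^{-0.1}D/\sigma)$ by \eqref{eq:slow}. The same computation applies to $m^\gamma$.

Lemma~\ref{lem:I} shows that $\dot I_++\dot I_-\approx0$, and that $\dot I_\pm\approx B_\pm$ for some functions $B_\pm$ with $|B_\pm|\ls D_\pm/\sigma$. From \eqref{eq:mdot} and \eqref{eq:thetadot} we deduce
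\begin{equation}\label{eq:three}
2\mu\frac{\dot m}m\approx-\frac{D_+-D_-}\beta,\qquad\frac d{dt}(I_+-I_--2\mu\theta)\approx\frac\Gamma\beta,\qquad\dot\theta\approx B,
\end{equation}
where $|B|\ls\Gamma/\sigma$. Since $\theta(D_+-D_-)=D-\Gamma$, we obtain
\[
\dot\cF\approx\frac\Gamma\beta-2\mu m^\gamma B+\gamma m^\gamma\frac{D-\Gamma}\beta\ge\frac\Gamma{2\beta}+\gamma m^\gamma\frac D\beta
\]
for small $\sigma$. Because $\sigma^\gamma=R^{-0.09}$, the last term absorbs the error $O(R^{-0.1}D/\sigma)$. Integration over $J$ gives \eqref{eq:lyap}.

If $J$ is complete, then \eqref{eq:mm} gives $|\log m(t_{j+1})-\log m(t_j)|\ge\frac12\log2$. Integrating the first relation in \eqref{eq:three} proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The functional $\cF$ depends on the stage, so we compare it with
\[
\cF_*=\int\operatorname{sgn}(x)\chi_\Lambda\xi-2\mu\,\frac{1+m_*^\gamma}{m_*}\int\operatorname{sgn}(x)\xi^2,
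\]
which is defined and continuous on all of $[0,T]$. By \eqref{eq:sizes}, \eqref{eq:g}, and \eqref{eq:w}, we have $|I_\pm-\int_{\pm x>0}\chi_\Lambda\xi|\ls R^{-1.4}$. Together with \eqref{eq:mm}, this gives $|\cF-\cF_*|\ls R^{-0.2}$ on $J$.

On a complete stage, Lemma~\ref{lem:lyap} and the bound $\sigma\ge\delta$ now yield
\[
\cF_*(t_{j+1})-\cF_*(t_j)\ge\kappa\delta^2|J|+\kappa R^{-0.09}-CR^{-0.2}\ge\kappa\delta^2|J|,
\]
provided that $\ve_0$ is small. On the last stage, which may be incomplete, the increment is at least $\kappa\delta^2|J|-C$. Summing over the stages, we get
\[
\kappa\delta^2T\le C+2\sup_{[0,T]}|\cF_*|\ls1+\Lambda^{1/2}\ls\delta^{-3}.
\]
Hence $T\ls\delta^{-5}$.
\end{proof}

\begin{remark}
This instability is not exponential. By \eqref{eq:massxi} and Lemma~\ref{lem:var}, $|\dot m_*|\ls\|\xi\|_\cH^2\ls m_*^{5/3}$, while $m_*\gtrsim\ve_0^2$ at the exit time. For $u_0=(1-\lambda)\phi$, the exit time therefore lies between $\kappa\lambda^{-2/3}$ and $C\lambda^{-5}$. We do not claim that either exponent is optimal.
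\end{remark}

\appendix
\section{Explicit formulas for the Gardner equation}\label{sec:gardner}

For $f(u)=-3u^2+2u^3$ we have $\phi_0=2/(1+x^2)$, and $M'(0)=0$ because $G$ is affine. Here instability can be read off from a rational solution. Solutions of this kind are classical (see \cite{AS78}), and we include a verification for completeness.

Let $\tau=(x+i)^3+12t+4i=\tau_1+i\tau_2$, so that $\tau_1=x^3-3x+12t$ and $\tau_2=3(x^2+1)>0$. With primes denoting $x$-derivatives, a direct computation gives
\begin{gather*}
\tau_1\tau_1''-\tau_1'^2+\tau_2\tau_2''-\tau_2'^2=\tau_2'\tau_1-\tau_2\tau_1',\\
\tau_2'''\tau_1-3\tau_2''\tau_1'+3\tau_2'\tau_1''-\tau_2\tau_1'''=\tau_2\,\pt_t\tau_1.
\end{gather*}
In terms of $\vartheta=-2\arg\tau$, $u=\vartheta_x$, and $\varrho=\log|\tau|^2$, these identities say that
\[
\varrho_{xx}=u^2-u,\qquad\vartheta_t+u_{xx}+3u\varrho_{xx}-u^3=0.
\]
Hence $u$ solves \eqref{eq:gkdv}. If $x_1(t),x_2(t),x_3(t)$ are the zeros of $\tau$, then
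\[
u(t,x)=-2\operatorname{Im}\sum_{l=1}^3\frac1{x-x_l(t)}\in H^\infty(\R).
\]
As $t\to-\infty$, the imaginary part of one zero tends to $-1$, and those of the other two tend to $\pm\infty$. So the $H^1$ distance from $u(t)$ to the translates of $\phi_0$ tends to $0$. On the other hand, $u(0,0)=-2$ and $\phi_0>0$, so $u(0)\notin\cU_1$. Thus $\phi_0$ is unstable.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $f''(0)=0$, then $p\ge3$, and Proposition~\ref{prop:link} and Theorem~\ref{thm:neg} apply. So we may assume $p=2$.

If $f(u)=-u^2+\nu u^q$ with $q\ge4$, then $\nu>0$ by \eqref{eq:a}. The function $G$ is strictly concave, and $M'(0)<0$ by \eqref{eq:slope}. If $f$ has degree four, then $G$ is a quadratic polynomial, so it is strictly convex or strictly concave, and $M'(0)\ne0$. In these cases Theorem~\ref{thm:neg} or Theorem~\ref{thm:pos} applies.

In the remaining case $f(u)=-u^2+\nu u^3$, with $\nu>0$ by \eqref{eq:a}. Scaling reduces this to $f(u)=-3u^2+2u^3$, which was treated above.
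\end{proof}

\end{document}
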